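\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sqK}{\mathrm{SqK}}
\DeclareMathOperator{\round}{round}

\title{A Short Proof of the Characterization\\ of the Squared Kemeny Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Squared Kemeny rule combines weighted rankings by minimizing the weighted sum of squared swap distances. \citet{LPW24} characterized it by neutrality, reinforcement, continuity, and a proportionality axiom for profiles with two rankings, and they left open whether neutrality or continuity is needed. We give a short proof of their theorem that uses neither axiom. Thus, reinforcement and proportionality alone determine the rule. The proof needs only elementary linear algebra and the fact that the rankings satisfying at least one of two given pairwise comparisons are connected by adjacent swaps.
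\end{abstract}

\section{Introduction}

Suppose that a shopper ranks laptops once by battery life and once by price, and gives these criteria weights of 70\% and 30\%. If the two rankings disagree on ten pairs of laptops, a natural compromise follows the first ranking on seven of these pairs and the second on three. \citet{LPW24} call this requirement \emph{2-Rankings-Proportionality} (2RP). It does not say what to do once the shopper adds a third criterion.

One answer is the mean rule of \citet{Kem59}, now known as the \emph{Squared Kemeny rule}. Let $d(p,z)$ be the number of pairs of alternatives that the rankings $p$ and $z$ order differently. Given a profile $R$ that assigns weight $R(p)$ to each ranking $p$, the rule selects the rankings $z$ of minimum \emph{cost}
\[
C_R(z)=\sum_{p} R(p)\, d(p,z)^2 .
\]
The main theorem of \citet[Theorem~3.2]{LPW24} states that this is the only rule satisfying 2RP, neutrality, reinforcement, and continuity. It is the proportional counterpart of the characterization of Kemeny's median rule by \citet{YL78}. Mean rules have also been axiomatized on trees \citep{MMO10}, and more recent work on proportional rank aggregation studies representation guarantees \citep{Led25,ALS26}.

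\subsection*{A Characterization With Two Axioms}

The only proof of the characterization that we know of is the original one, which takes eleven lemmas and follows the method of \citet{You75}. It extends the rule to signed profiles, separates the closed regions in which different rankings win by hyperplanes, and identifies these hyperplanes through an analysis of single-crossing sequences. Neutrality and continuity are both used along the way, and the authors leave open whether either can be omitted. We give a much shorter proof, which shows that both can.

\begin{maintheorem}
For every social preference function $f$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ satisfies reinforcement and 2RP;
\item[(ii)] $f$ satisfies neutrality, reinforcement, continuity, and 2RP;
\item[(iii)] $f$ is the Squared Kemeny rule.
\end{enumerate}
\end{maintheorem}

\subsection*{From Adjacent Rankings to All Pairs}

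Our proof looks only at ties. Fix two rankings $x$ and $y$, and suppose that the profiles at which $f$ selects both of them span the hyperplane of weight vectors under which $x$ and $y$ have equal cost. Then one cancellation shows that $f$ compares $x$ and $y$ by their costs at every profile. If $x$ and $y$ differ by a single swap, 2RP directly supplies enough such ties.

To see how we reach the other pairs, consider the following profile on three alternatives. The weights are not normalized, and neighboring columns differ by one swap.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
Ranking & $abc$ & $acb$ & $cab$ & $cba$ & $bca$ & $bac$\\
\midrule
Weight & 1 & 1 & 0 & 3 & 0 & 1\\
Cost & 29 & 17 & 17 & 17 & 17 & 17\\
\bottomrule
\end{tabular}
\end{center}
From any ranking, we can walk to any of the five cheapest rankings by swaps that never increase the cost. Since $f$ treats each swap correctly, it must select all five, including the mutually reverse rankings $acb$ and $bca$. In effect, this profile puts a penalty on ranking both $a$ above $b$ and $b$ above $c$. We show that, for any number of alternatives, every such penalty on two comparisons comes from a profile, and that these profiles provide all the ties we need.

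Several ingredients are taken from earlier work. The two-ranking profiles in Lemma~\ref{lem:adjacent} are those of \citet[Theorem~3.3, Step~1]{LPW24}, whose main proof also uses profiles that tie all rankings along a path. Adding auxiliary profiles and canceling them by reinforcement is a classical technique \citep{You74,HS76}, as is adding the uniform profile to remove negative weights \citep{You75}. The factorization in Lemma~\ref{lem:span} is that of the quadratic Kendall kernel \citep{JV15,MRWJR18}, and products of two binary variables or their complements are familiar from the Boolean quadric polytope \citep{Pad89}. What we add is the use of these products to pass from adjacent rankings to arbitrary pairs. The proof below does not rely on any result from these papers.

\section{The Model}

Let $A$ be a set of $m\ge 2$ alternatives and let $\cR$ be the set of \emph{rankings} (strict linear orders) of $A$. We write $a\succ_z b$ if the ranking $z$ places $a$ above $b$. A \emph{profile} is a vector $R\in\Q^{\cR}$ with non-negative entries that sum to $1$. A \emph{social preference function} (SPF) $f$ assigns to each profile $R$ a non-empty set $f(R)\subseteq\cR$.

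The \emph{swap distance} $d(x,y)$ counts the pairs of alternatives on which $x$ and $y$ disagree. Two rankings are \emph{adjacent} if their distance is $1$. A set of rankings is \emph{connected} if any two of its members are joined by a path of adjacent rankings within the set. If $x\ne y$, then some two alternatives that are consecutive in $x$ are ordered the other way in $y$, and swapping them brings $x$ one step closer to $y$. Hence, any two rankings are joined by a \emph{direct path}, which reverses each pair on which they disagree once and leaves all other pairs unchanged.

For every vector $v\in\Q^{\cR}$, possibly with negative entries, we define the \emph{cost function} $C_v\colon\cR\to\Q$ by
\[
C_v(z)=\sum_{p\in\cR} v(p)\,d(p,z)^2 .
\]
The map $v\mapsto C_v$ is linear, and the \emph{Squared Kemeny rule} is $\sqK(R)=\arg\min_{z\in\cR}C_R(z)$. We write $[p]$ for the unit vector of the ranking $p$ and $U=\sum_{p\in\cR}[p]$ for the all-ones vector. Renaming alternatives preserves distances and can turn any ranking into any other, so $C_U$ is a positive constant.

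\section{Axiomatic Analysis}

In Section~\ref{sec:axioms}, we state the axioms and check that the Squared Kemeny rule satisfies them. In Section~\ref{sec:characterization}, we prove that no other rule does.

\subsection{2-Rankings-Proportionality and the Standard Axioms}
\label{sec:axioms}

We use the four axioms of \citet{LPW24}. Let $\round(t)$ be the set of the one or two integers nearest to $t$.

\paragraph{2-Rankings-Proportionality.} An SPF $f$ satisfies \emph{2RP} if, for all distinct rankings $p,q$ with $n=d(p,q)$ and all rational $\lambda\in(0,1)$,
\[
f\bigl((1-\lambda)[p]+\lambda[q]\bigr)=\{z\in\cR: d(p,z)\in\round(\lambda n)\text{ and } d(q,z)\in\round((1-\lambda)n)\}.
\]

\paragraph{Reinforcement.} An SPF $f$ satisfies \emph{reinforcement} if $f(\lambda R+(1-\lambda)R')=f(R)\cap f(R')$ for all rational $\lambda\in(0,1)$ and all profiles $R,R'$ for which this intersection is non-empty.

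\paragraph{Neutrality.} An SPF $f$ is \emph{neutral} if renaming the alternatives in $R$ by a permutation of $A$ renames them in the same way in $f(R)$.

\paragraph{Continuity.} An SPF $f$ is \emph{continuous} if, for all profiles $R,R'$, some rational $\lambda\in(0,1)$ satisfies $f(\lambda R+(1-\lambda)R')\subseteq f(R)$.

\begin{proposition}\label{prop:easy}
The Squared Kemeny rule satisfies all four axioms.
\end{proposition}
\begin{proof}
Neutrality holds because renaming preserves distances. If two cost functions have a common minimizer, then the minimizers of a positive combination of them are exactly their common minimizers, which gives reinforcement. For $\lambda$ close to $1$, each of the finitely many strict inequalities between values of $C_R$ also holds for $\lambda C_R+(1-\lambda)C_{R'}$, which gives continuity.

For 2RP, let $R=(1-\lambda)[p]+\lambda[q]$ and $n=d(p,q)$. Given a ranking $z$, write $s=d(p,z)$ and $t=d(q,z)$. Then $s+t-n$ is twice the number of pairs on which $z$ disagrees with both $p$ and $q$. If $s+t>n$, then the ranking $\min(s,n)$ steps along a direct path from $p$ to $q$ is at least as close as $z$ to both $p$ and $q$ and strictly closer to one of them, so $z\notin\sqK(R)$. Among the rankings with $s+t=n$, every value $s\in\{0,\dots,n\}$ occurs, and
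\[
C_R(z)=(1-\lambda)s^2+\lambda(n-s)^2=(s-\lambda n)^2+\lambda(1-\lambda)n^2 .
\]
Thus, $z\in\sqK(R)$ if and only if $s+t=n$ and $s\in\round(\lambda n)$. These conditions imply $t\in\round((1-\lambda)n)$. Conversely, the two rounding conditions imply $|s+t-n|\le1$, and hence $s+t=n$ because $s+t-n$ is even.
\end{proof}

\subsection{Characterization of the Squared Kemeny Rule}
\label{sec:characterization}

\begin{theorem}\label{thm:main}
For every SPF $f$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ satisfies reinforcement and 2RP;
\item[(ii)] $f$ satisfies neutrality, reinforcement, continuity, and 2RP;
\item[(iii)] $f$ is the Squared Kemeny rule.
\end{enumerate}
\end{theorem}

For the rest of this section, fix an SPF $f$ that satisfies reinforcement and 2RP. It is convenient to stop normalizing weights. We call every non-negative vector in $\Q^{\cR}$ a profile, and we set $f(\alpha R)=f(R)$ for rational $\alpha>0$ and $f(0)=\cR$. Reinforcement then says that
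\[
f(P+Q)=f(P)\cap f(Q)\qquad\text{whenever } f(P)\cap f(Q)\neq\emptyset .
\]
For distinct rankings $x$ and $y$, let
\[
T_{xy}=\{P \text{ a profile}: x,y\in f(P)\}
\qquad\text{and}\qquad
H_{xy}=\{v\in\Q^{\cR}: C_v(x)=C_v(y)\}.
\]
The set $H_{xy}$ is a hyperplane, as it does not contain $[x]$. The set $T_{xy}$ is closed under sums and non-negative multiples, so its linear span $L_{xy}$ consists of the differences $P-Q$ with $P,Q\in T_{xy}$. We say that $x$ and $y$ are \emph{linked} if $H_{xy}\subseteq L_{xy}$.

Our first lemma shows that $f$ compares linked rankings by their costs.

\begin{lemma}\label{lem:cancel}
Let $x$ and $y$ be linked, and let $R$ be a profile with $x\in f(R)$ and $C_R(y)\le C_R(x)$. Then $y\in f(R)$ and $C_R(y)=C_R(x)$.
\end{lemma}
\begin{proof}
Let $n=d(x,y)$ and $E=[x]+2n[y]$. Since $n/(2n+1)<1/2$, 2RP gives $f(E)=\{y\}$. Moreover, $C_E(x)=2n^3>n^2=C_E(y)$, so there is a rational $\gamma\ge0$ with $R-\gamma E\in H_{xy}$. As $x$ and $y$ are linked, there are $P,Q\in T_{xy}$ with $R-\gamma E=P-Q$, that is,
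\[
R+Q=\gamma E+P .
\]
Both profiles on the left select $x$, and both profiles on the right select $y$. Applying reinforcement to each side yields
\[
f(R)\cap f(Q)=f(\gamma E)\cap f(P),
\]
and this set contains both $x$ and $y$. Hence $y\in f(R)$ and $x\in f(\gamma E)$. The latter forces $\gamma=0$, so $R\in H_{xy}$.
\end{proof}

It remains to show that all pairs of rankings are linked. We begin with adjacent ones.

\begin{lemma}\label{lem:adjacent}
Any two adjacent rankings $x$ and $y$ are linked.
\end{lemma}
\begin{proof}
Let $p\notin\{x,y\}$. Its distances to $x$ and $y$ differ by exactly $1$. Suppose that $d(p,x)=k$ and $d(p,y)=k-1$, and let $P_p=[p]+(2k-1)[x]$. By 2RP, $f(P_p)$ consists of the rankings at distance $0$ or $1$ from $x$ and at distance $k-1$ or $k$ from $p$, so $P_p\in T_{xy}$. Also, $P_p\in H_{xy}$ because $k^2=(k-1)^2+(2k-1)$. If $p$ is instead closer to $x$, we define $P_p$ with the roles of $x$ and $y$ exchanged. Finally, $[x]+[y]$ lies in $H_{xy}$ and, by 2RP, in $T_{xy}$.

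These $m!-1$ profiles are linearly independent, since each $p\notin\{x,y\}$ has positive weight only in $P_p$. Therefore, they span $H_{xy}$.
\end{proof}

To obtain more ties, we determine which functions are cost functions. For distinct $a,b\in A$, let $h_{ab}(z)=1$ if $a\succ_z b$ and $h_{ab}(z)=0$ otherwise. We call the functions $h_{ab}$ \emph{comparisons}, and we call the product of two comparisons, not necessarily distinct, a \emph{penalty}. Note that $1-h_{ab}=h_{ba}$ is again a comparison. Every comparison $h_{ab}=h_{ab}h_{ab}$ is a penalty, and so is the zero function $h_{ab}h_{ba}$.

\begin{lemma}\label{lem:span}
The cost functions $C_v$ with $v\in\Q^{\cR}$ are exactly the rational linear combinations of penalties.
\end{lemma}
\begin{proof}
Let $M$ be the matrix with a row for each ranking $z$, a column for each ordered pair $(g,h)$ of comparisons, and entries $g(z)h(z)$. Its columns are the penalties. If $\bar p$ denotes the reverse of $p$, then $d(\bar p,z)$ counts the pairs on which $p$ and $z$ agree. Thus, summing over all comparisons $g$,
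\[
d(\bar p,z)^2=\Bigl(\sum_{g} g(z)g(p)\Bigr)^2=(MM^{\top})_{z,p}.
\]
So the cost functions form the column space of $MM^\top$, which is contained in that of $M$. The two matrices have the same rank, because $MM^\top v=0$ implies $\|M^\top v\|^2=0$. Hence, their column spaces coincide.
\end{proof}

When the cost function is a single penalty, adjacent swaps suffice to find the ties.

\begin{lemma}\label{lem:penalty}
Let $h$ be a penalty and let $R$ be a profile such that $C_R-h$ is constant. Then $f(R)$ contains every ranking $y$ with $h(y)=0$.
\end{lemma}
\begin{proof}
Write $h=h_{ab}h_{ce}$. Its zero set is
\[
Z=\{z: b\succ_z a\}\cup\{z: e\succ_z c\}.
\]
Each of these two sets is connected, as it contains all direct paths between its members. If $(c,e)=(b,a)$, then $Z=\cR$. Otherwise, the two requirements do not form a cycle, so some ranking meets both and the two sets intersect. In either case, $Z$ is connected.

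Take any $x\in f(R)$ and $y\in Z$. Follow a path from $x$ until it first meets $Z$, and then continue to $y$ within $Z$. Since $h$ equals $1$ outside $Z$, the cost never increases along this walk. By Lemmas~\ref{lem:cancel} and~\ref{lem:adjacent}, membership in $f(R)$ passes from each ranking on the walk to the next, so $y\in f(R)$.
\end{proof}

\begin{lemma}\label{lem:all}
Any two distinct rankings $x$ and $y$ are linked.
\end{lemma}
\begin{proof}
Let $W$ be the space spanned by the constant functions and the penalties that vanish at both $x$ and $y$. We show that $v\in H_{xy}$ implies $C_v\in W$ (Step~1), and that $C_v\in W$ implies $v\in L_{xy}$ (Step~2).

\medskip
\textbf{Step 1:} Fix a comparison $h_0$ with $h_0(x)=1$ and $h_0(y)=0$, and let $W'=W+\Q h_0$. We first claim that $W'$ contains every comparison $g$. Replacing $g$ by $1-g$ if necessary, we may assume that $g(y)=0$. If $g(x)=0$, then $g\in W$. If $g(x)=1$, then
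\[
g-h_0=g(1-h_0)-h_0(1-g)\in W,
\]
because both penalties on the right vanish at $x$ and at $y$. This proves the claim.

Next, consider any penalty $gh$. Choose $g'\in\{g,1-g\}$ with $g'(x)=0$ and $h'\in\{h,1-h\}$ with $h'(y)=0$. Then $g'h'\in W$, and $gh$ equals $\pm g'h'$ plus a linear combination of $1$, $g$, and $h$. So $W'$ contains every penalty, and by Lemma~\ref{lem:span} it contains every cost function.

Now let $v\in H_{xy}$ and write $C_v=w+\gamma h_0$ with $w\in W$. Since $w(x)=w(y)$, we get $\gamma=C_v(x)-C_v(y)=0$. Hence $C_v\in W$.

\medskip
\textbf{Step 2:} Since $C_U$ is constant, Lemma~\ref{lem:penalty} with the zero penalty gives $U\in T_{xy}$. Suppose that $u\in\Q^{\cR}$ is a vector for which $C_u$ is a penalty vanishing at $x$ and $y$. For a large integer $N$, the vector $u+NU$ is a profile, and Lemma~\ref{lem:penalty} gives $u+NU\in T_{xy}$. Hence $u\in L_{xy}$. In particular, $L_{xy}$ contains every $u$ with $C_u=0$.

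By Lemma~\ref{lem:span}, every penalty vanishing at $x$ and $y$ is of the form $C_u$, and the constants are multiples of $C_U$. So every function in $W$ is the cost function of some vector in $L_{xy}$. Thus, if $C_v\in W$, there is $u\in L_{xy}$ with $C_{v-u}=0$, and then $v=u+(v-u)\in L_{xy}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:easy} shows that (iii) implies (ii), and (ii) clearly implies (i). Assume (i), let $R$ be a profile, and take any $x\in f(R)$ and $y\in\sqK(R)$. Then $C_R(y)\le C_R(x)$, so Lemmas~\ref{lem:cancel} and~\ref{lem:all} give $y\in f(R)$ and $x\in\sqK(R)$; if $x=y$, this holds trivially. Since $f(R)$ and $\sqK(R)$ are both non-empty, they are equal.
\end{proof}

For $m\ge3$, neither axiom in (i) can be dropped. The rule that always returns $\cR$ satisfies reinforcement but not 2RP. The rule that follows $\sqK$ on profiles with at most two rankings and returns $\cR$ elsewhere satisfies 2RP, but it differs from $\sqK$ at $U+[p]$ for any ranking $p$.

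\section{Conclusions and Future Work}

We have shown that the Squared Kemeny rule is the only way to extend proportional averaging of two rankings to all profiles while satisfying reinforcement. Since every rule that minimizes a weighted sum of scores satisfies reinforcement, this also covers the separate characterization that \citet[Theorem~3.3]{LPW24} prove within that class.

The proof uses 2RP only to break a tie in Lemma~\ref{lem:cancel} and to create ties between adjacent rankings in Lemma~\ref{lem:adjacent}. It would be interesting to know for which other distances, such as Spearman's footrule, the associated mean rule is likewise determined by reinforcement and its behavior on two rankings.

\end{document}
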